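\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{open}{Open Problem}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{A Hidden Trace Bound and Large Global Solutions of the\\ Korteweg-de Vries Equation with a Free End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin and Ghidaglia modelled the free right end of a channel by imposing $y_x=y_{xx}=0$ on the Korteweg-de Vries equation. These conditions leave a cubic boundary term of indefinite sign in the energy identity, and global existence has been known only for small data. We control this term by a one-sided bound for the boundary trace, obtained from a maximum principle for the Weyl function along a hyperbola in the spectral plane. On the left half-line, every square integrable initial state is shown to generate a unique global solution. On a bounded interval of length at most one, with homogeneous boundary conditions, the solution is global whenever the positive part of the initial state obeys an explicit bound, however large the negative part is. On any bounded interval, every initial state gives a global solution if the input at the left end stays below an explicit level. For unrestricted data on a bounded interval we prove a one-sided blow-up criterion, but global existence remains open.
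\end{abstract}

\medskip
{\bf AMS subject classifications.} 35Q53, 35A01, 35B50, 34B20

\section{Introduction}

We consider real solutions of the Korteweg-de Vries (KdV) equation in a channel with a wave-maker at its left end and a free right end,
\begin{equation}\label{kdv}
\begin{cases}
y_t+y_x+y_{xxx}+yy_x=0,\quad y(x,0)=y_0(x), & 0<x<L,\ t>0,\\
y(0,t)=h(t),\quad y_x(L,t)=y_{xx}(L,t)=0, & t>0,
\end{cases}
\end{equation}
and in a channel whose only end is the free one,
\begin{equation}\label{half}
\begin{cases}
y_t+y_x+y_{xxx}+yy_x=0,\quad y(x,0)=y_0(x), & -\infty<x<L,\ t>0,\\
y_x(L,t)=y_{xx}(L,t)=0, & t>0.
\end{cases}
\end{equation}
Throughout, $L>0$, $h\in C^2([0,\infty))$, and $\|\cdot\|$ is the $L^2$ norm on the spatial domain. The model \eqref{kdv} is due to Colin and Ghidaglia \cite{CG}. We shall use the following part of its local theory.

\medskip
\noindent{\bf Theorem A} (Kramer, Rivas and Zhang \cite{KRZ}): \emph{Let $s\in\{0,1,2,3\}$ and let $y_0\in H^s(0,L)$ satisfy the first $s$ of the conditions $y_0(0)=h(0)$, $y_0'(L)=0$, $y_0''(L)=0$. There is $T\in(0,1]$, depending only on a bound for $\|y_0\|_{H^s}+\|h\|_{H^{(s+1)/3}(0,1)}$, such that \eqref{kdv} has a unique solution in $C([0,T];H^s)\cap L^2(0,T;H^{s+1})$. The solution is a Lipschitz function of $(y_0,h)$ in these norms.}

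\medskip
Hence every $y_0\in L^2(0,L)$ has a lifespan $T^*\in(0,\infty]$, and $\|y(t)\|$ is unbounded if $T^*$ is finite. When $h=0$, the energy identity reads
\begin{equation}\label{energy}
\frac{d}{dt}\int_0^Ly^2dx=-y_x^2(0,t)-y^2(L,t)-\frac23\,y^3(L,t).
\end{equation}
The free end therefore supplies energy, at a cubic rate, when $y(L,t)$ is very negative.

\medskip
{\bf Global Existence Problem:} \emph{Do large solutions exist for all time, or can the free end make them blow up?}

\medskip
For \eqref{kdv} this question goes back to \cite{CG}. It is Problem B of \cite{RUZ}, and it heads the lists of open problems in \cite{CSZ1,CSZ2}, where it is asked for a wider class of boundary conditions. The best answer we know of is perturbative.

\medskip
\noindent{\bf Theorem B} (Rivas, Usman and Zhang \cite{RUZ}; see \cite{CG} for $H^1$ data): \emph{Let $h=0$. There is $\delta>0$ such that $T^*=\infty$, and the solution decays exponentially, whenever $\|y_0\|\le\delta$.}

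\medskip
Small boundary inputs are also allowed in \cite{RUZ}. If $y$ and $y_x$ are prescribed at the right end, the cubic term is absent, and local and global results are available both on an interval and on the left half-line \cite{Holmer,Fam}. We are not aware of any large-data global result for a free end.

Our first theorem settles the problem on the half-line. By a solution of \eqref{half} on $[0,T]$ we mean a function $y\in L^\infty(0,T;L^2)$ that satisfies \eqref{half} and, for every $\tau\in(0,T)$,
\begin{equation}\label{class}
e^{x/2}y\in C([0,T];L^2)\cap L^2(0,T;H^1)\cap L^\infty(\tau,T;H^3)\cap W^{1,\infty}(\tau,T;L^2).
\end{equation}

\begin{theo}\label{th-half}
For every $y_0\in L^2(-\infty,L)$, the system \eqref{half} has a unique solution defined for all $t\ge0$. Given $r,T>0$, there is $C$ such that any two solutions with $\|y_0\|,\|\tilde y_0\|\le r$ satisfy
\[
\|y(t)\|\le C,\qquad \|e^{x/2}(y-\tilde y)(t)\|\le C\|e^{x/2}(y_0-\tilde y_0)\|,\qquad 0\le t\le T.
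\]
\end{theo}

Next we take the homogeneous problem on an interval. Write $y^+=\max(y,0)$.

\begin{theo}\label{th-hom}
Let $0<L\le1$ and $h=0$. Suppose that $y_0\in L^2(0,L)$ satisfies
\begin{equation}\label{nosol}
\int_0^L\Big(\frac{y_0}{6}+\frac14\Big)u^2dx\le\int_0^L(u')^2dx\quad\text{for all }u\in H^1(0,L)\text{ with }u(0)=0.
\end{equation}
Then the solution of \eqref{kdv} is global. This holds in particular if $\int_0^Lx\,y_0^+(x)\,dx\le5$.
\end{theo}

Thus all nonpositive initial states are admitted, although the negative sign is the dangerous one in \eqref{energy}. With a suitable input, no restriction on $L$ or $y_0$ is needed.

\begin{theo}\label{th-input}
Let $L>0$ and $y_0\in L^2(0,L)$. The solution of \eqref{kdv} is global in each of the following cases:
\begin{itemize}
\item[(a)] $h(t)\le-1-16(1+\|y_0\|^2)^{2/3}$ for all $t\ge0$;
\item[(b)] $y_0\le-1$ a.e. and $h(t)\le-1$ for all $t\ge0$.
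\end{itemize}
\end{theo}

Taking $h=-1$ and $u=y+1$ in (b) gives global solutions of $u_t+u_{xxx}+uu_x=0$ with $u(0,t)=u_x(L,t)=u_{xx}(L,t)=0$, for every length and every nonpositive initial state in $L^2$. In general we have the following criterion.

\begin{theo}\label{th-crit}
Let $L$, $h$ and $y_0\in L^2(0,L)$ be arbitrary. If $T^*<\infty$, then the lowest eigenvalue of $-\partial_x^2-y(\cdot,t)/6$, with boundary conditions $u(0)=u'(L)=0$, is unbounded below on $[0,T^*)$. In particular,
\[
\limsup_{t\uparrow T^*}\int_0^Ly^+(x,t)\,dx=\infty.
\]
\end{theo}

\begin{rem}
We do not prove that every solution of \eqref{kdv} is global. The remaining obstacle comes from the left end and is described in Section \ref{sec-conc}.
\end{rem}

Our argument has a parallel in the work of Cerpa, Rivas and Zhang \cite{CRZ}. In their study of the controllability of \eqref{kdv}, multipliers leave an unwanted trace at the free end. They remove it by a \emph{hidden regularity} estimate, a bound for the trace that multipliers do not give. They also use trace estimates to regard a solution of one boundary value problem as a solution of another. This resembles our treatment of \eqref{half} as an instance of \eqref{kdv}.

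The hidden estimate of \cite{CRZ} is linear, and inserting it in \eqref{energy} gives only a local bound. We prove a nonlinear trace estimate. Put $q=-(1+y)/6$, and let $w(\lambda,t)$ be the Weyl function of $-\partial_x^2+q$ at $x=L$. We show that the inequality
\[
\im w(B-k^2,t)\ge\im k\qquad\text{on the hyperbola}\quad 3(\re k)^2-(\im k)^2=\tfrac32B
\]
propagates in time, up to small errors, as long as $q(L,t)\le B$ and the spectrum lies above $-B/4$. If $q(L,t)$ reaches the level $B$, the two boundary conditions make $w(B-k^2,t)-k$ decay faster than $|k|^{-3}$. A contour integration shows that these facts are incompatible.

Several ingredients are classical. The Riccati equation for $w$ comes from the Lax pair \cite{Lax}; see \cite{Mar,Ryb}. Sakhnovich \cite{Sak} applied it to the quarter-plane problem and suggested combining it with high energy asymptotics. That analyticity in the spectral parameter constrains boundary values is the principle behind the global relation of Fokas \cite{Fok}. Our local theory for \eqref{half} follows the weighted energy method of Kato \cite{Kato} and of Kruzhkov and Faminskii \cite{KF}. The maximum principle on the hyperbola and the resulting trace bound appear to be new.

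Section \ref{sec-pre} collects local and spectral estimates. The trace bound is proved in Section \ref{sec-trace}, and the four theorems in Section \ref{sec-glob}. Section \ref{sec-conc} lists some open problems. The proofs of three auxiliary results are postponed to Section \ref{sec-app}.

\section{Preliminary estimates}\label{sec-pre}

We use throughout the notation
\[
q=-\frac{1+y}{6},\qquad b(t)=q(L,t),\qquad N(t)=\big(1+\|y(t)\|^2\big)^{1/3}.
\]
In both problems $q$ satisfies
\begin{equation}\label{qeq}
q_t=-q_{xxx}+6qq_x,\qquad q_x(L,t)=q_{xx}(L,t)=0.
\end{equation}

\subsection{Local solutions}

The next two results are proved in Section \ref{sec-app}.

\begin{lemm}\label{reg}
The solution of \eqref{kdv} with $y_0\in L^2(0,L)$ belongs to $C((0,T^*);H^3)\cap C^1((0,T^*);L^2)$.
\end{lemm}

\begin{prop}\label{local}
For every $r>0$ there is $T_0>0$ such that \eqref{half} has a unique solution on $[0,T_0]$ if $\|y_0\|\le r$. Its norms in $L^\infty(0,T_0;L^2)$ and in \eqref{class} are bounded in terms of $r$ and $\tau$. On its maximal interval $[0,T^*)$, the solution is right-continuous in $L^2$, and for $0\le s\le t<T^*$ with $t-s\le1$,
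\begin{gather}
\|y(t)\|^2\le\|y(s)\|^2-\int_s^t\Big(y^2+\frac23y^3\Big)(L,t')\,dt',\label{ineq}\\
\int_s^t\|e^{x/2}y\|_{H^1}^2\,dt'\le C\sup_{[s,t]}N^9.\label{kato}
\end{gather}
Two solutions satisfy the Lipschitz estimate of Theorem \ref{th-half} on $[0,T]$, with a constant depending only on $T$ and on their norms in $L^\infty(0,T;L^2)$.
\end{prop}

For \eqref{kdv}, set $z=y(L,t)-h(t)$. Integration by parts gives
\[
\frac{d}{dt}\|y-h\|^2=-y_x^2(0,t)-(1+h)z^2-\frac23z^3-2h'\int_0^L(y-h)\,dx.
\]
An upper bound for $b$ is a lower bound for $y(L,\cdot)$. This identity and \eqref{ineq} therefore show that, for both problems, if $B\ge1$, $0\le t-s\le1$ and $b\le B$ on $(s,t)$, then
\begin{equation}\label{Ngrowth}
N(t)^3\le C_1\big(N(s)^3+(t-s)B^3\big).
\end{equation}
Here $C_1$ depends only on $L$ and on a bound for $\|h\|_{C^1([s,t])}$.

\subsection{The associated Schr\"odinger operator}

Let $\V=\{u\in H^1(0,L):u(0)=0\}$ for the interval, and $\V=H^1(-\infty,L)$ for the half-line. For $c\ge0$ define
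\[
Q_c[u]=\int\big(|u'|^2+q|u|^2\big)dx+c|u(L)|^2,\qquad \nu_c(t)=\inf\{Q_c[u]:u\in\V,\ \|u\|=1\}.
\]
If $u\in\V$ and $\|u\|=1$, then $\|u\|_{L^\infty}^2\le2\|u'\|$, so that
\[
Q_0[u]\ge\|u'\|^2-\frac16-\frac{\sqrt2}{6}\|y\|\,\|u'\|^{1/2}.
\]
In particular, $Q_0[u]\le0$ implies $\|u'\|\le N$. It follows that
\begin{equation}\label{nu}
\nu_c\ge\nu_0\ge-\tfrac12N^2,\qquad \nu_0\ge\min\{0,\ \nu_c-2cN\}.
\end{equation}
The same estimates show that $\nu_c$ is a continuous function of $y\in L^2$.

If $q\in H^3_{loc}$ and $-\psi''+q\psi=\lambda\psi$, differentiation gives
\begin{equation}\label{lax}
(6qq_x-q_{xxx})\psi^2=\partial_x\Big[(2q+4\lambda)\big((q-\lambda)\psi^2-(\psi')^2\big)+2q_x\psi\psi'-q_{xx}\psi^2\Big].
\end{equation}

From here to the end of Section \ref{sec-trace} the spatial domain is $(0,L)$. A \emph{regular solution} on $[0,T]$ is a real function
\[
q\in L^\infty(0,T;H^3(0,L))\cap W^{1,\infty}(0,T;L^2(0,L))
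\]
satisfying \eqref{qeq}. No condition is imposed at $x=0$. Such a function is continuous with values in $C^2([0,L])$, and $q(t)\in H^3$ for every $t$.

Let $\psi=\psi(x,\lambda,t)$ solve $-\psi''+q\psi=\lambda\psi$ with $\psi(0)=0$ and $\psi'(0)=1$. Whenever $\psi(L)\ne0$, and in particular for $\lambda\notin\RR$, set
\[
w(\lambda,t)=\frac{\psi'(L)}{\psi(L)},\qquad \ell(\lambda,t)=\frac{\|\psi\|^2}{|\psi(L)|^2}.
\]
Since $w|\psi(L)|^2=Q_0[\psi]-\lambda\|\psi\|^2$, we have
\begin{equation}\label{herg}
\im w=-(\im\lambda)\,\ell,\qquad \re w\ge(\nu_0-\re\lambda)\,\ell.
\end{equation}
Let $\mu_n$ and $\phi_n$ be the Dirichlet eigenvalues and real normalized eigenfunctions of $-\partial_x^2+q$. Green's formula gives $(\lambda-\mu_n)\int\psi\phi_n=\psi(L)\phi_n'(L)$, so Parseval's identity yields
\begin{equation}\label{pars}
\ell(\lambda,t)=\sum_n\frac{\phi_n'(L)^2}{|\mu_n-\lambda|^2}.
\end{equation}
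Next, $(\psi\psi_t'-\psi'\psi_t)'=q_t\psi^2$, so $w_t=\psi(L)^{-2}\int_0^Lq_t\psi^2dx$. By \eqref{qeq} and \eqref{lax}, for a.e.\ $t$,
\begin{equation}\label{ric}
w_t=(2b+4\lambda)(b-\lambda-w^2)+\mathcal E,\qquad \mathcal E=\frac{2q(0,t)+4\lambda}{\psi(L)^2}.
\end{equation}

Finally, we need the classical high energy expansion \cite{Mar} in the following form. A proof is given in Section \ref{sec-app}.

\begin{lemm}\label{asym}
Let $\|q\|_{H^3(0,L)}\le A$. There is $C=C(A,L)$ such that, for $|\kappa|\ge C$ and $\re\kappa\ge|\kappa|^{1/10}$,
\[
\left|w(-\kappa^2)-\kappa-\frac{q(L)}{2\kappa}+\frac{q'(L)}{4\kappa^2}-\frac{q''(L)-q(L)^2}{8\kappa^3}\right|\le\frac{C}{|\kappa|^3(\re\kappa)^{1/2}}.
\]
\end{lemm}

\section{The hidden trace bound}\label{sec-trace}

The main estimate says that $e^{-t}b(t)$ cannot reach a large record value unless the spectrum has been very negative.

\begin{prop}\label{main}
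Given $L,A>0$ and $\tau\in(0,1]$, there is $B_0$ with the following property. Let $\tau\le T\le1$, let $B\ge B_0$, and let $q$ be a regular solution on $[0,T]$ with $\|q(\cdot,0)\|_{H^3}\le A$. Assume that
\begin{itemize}
\item[(i)] $b(t)\le Be^{t-T}$ on $[0,T]$;
\item[(ii)] $\nu_0(t)\ge-B/4$ on $[0,T]$;
\item[(iii)] $\sup_{[0,T]}\|q(t)\|\le B^6$ and $\int_0^T|q(0,t)|\,dt\le B^6$.
\end{itemize}
Then $b(T)<B$.
\end{prop}

These hypotheses are in force throughout the section, and $B_0$ is increased whenever necessary. Write $k=\alpha+i\beta$ and consider the curve
\[
\Gamma=\Big\{k:\ \beta>0,\ \alpha=\sqrt{B/2+\beta^2/3}\Big\}.
\]
For $k\in\Gamma$ put $\lambda=B-k^2$. Then
\begin{equation}\label{geom}
\lambda=2\alpha^2-\frac B2-2i\alpha\beta,\qquad |k|^2=4\alpha^2-\frac{3B}{2},\qquad \alpha^2\le\re\lambda\le|\lambda|\le4\alpha^2.
\end{equation}
We follow the evolution of
\[
\theta(k,t)=\frac{\im w(\lambda,t)}{\beta}=2\alpha\,\ell(\lambda,t)>0,
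\]
and we write $d(t)=B-b(t)\ge0$ and $\beta_0=B^{1/16}$. The proof of Proposition \ref{main} rests on three lemmas.

\begin{lemm}\label{l-max}
For $k\in\Gamma$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{theta}
\theta_t\ge8\alpha|k|^2(1-\theta^2)+4\alpha d\Big[1-\Big(1-\frac{B}{8\alpha^2}\Big)\theta^2\Big]-\eps(t)\,\theta,
\qquad \eps(t)=\frac{|2q(0,t)+4\lambda|}{2\alpha\beta\|\psi\|^2}.
\end{equation}
\end{lemm}

\begin{proof}
Write $w=p+i\beta\theta$. The first term on the right of \eqref{ric} equals $2b^2+2b\lambda-4\lambda^2-2bw^2-4\lambda w^2$. Taking imaginary parts and dividing by $\beta$, we obtain
\[
\theta_t=-4b(\alpha+p\theta)+(16\alpha-8p\theta)\re\lambda+8\alpha(p^2-\beta^2\theta^2)+\frac{\im\mathcal E}{\beta}.
\]
Substituting $b=B-d$ and using \eqref{geom} gives the identity
\begin{equation}\label{exact}
\theta_t=8\alpha|k|^2(1-\theta^2)+8\alpha(p-\alpha\theta)^2+4d(\alpha+p\theta)+\frac{\im\mathcal E}{\beta}.
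\end{equation}
By \eqref{herg} and (ii),
\[
p\ge-\Big(2\alpha^2-\frac B4\Big)\ell=-\alpha\theta\Big(1-\frac{B}{8\alpha^2}\Big).
\]
Also $|\psi(L)|^{-2}=\theta/(2\alpha\|\psi\|^2)$, so $|\mathcal E|/\beta=\eps\theta$. Dropping the square in \eqref{exact} proves \eqref{theta}.
\end{proof}

The second lemma shows that the left end has a negligible effect away from the vertex of $\Gamma$. It is an estimate of Combes-Thomas type \cite{CT}.

\begin{lemm}\label{l-left}
If $k\in\Gamma$ and $\beta\ge\beta_0$, then $\int_0^T\eps(t)\,dt\le\alpha^{-10}$.
\end{lemm}

\begin{proof}
Fix $t$, and let $\rho=|\psi|$ and $P(x)=\int_0^x\rho^2$. The equation for $\psi$ gives $\im(\bar\psi\psi')=2\alpha\beta P$. Hence $\rho>0$ on $(0,L]$, and $|\psi'|^2=(\rho')^2+4\alpha^2\beta^2P^2/\rho^2$. Let $\chi$ be real and Lipschitz with $\chi(L)=0$. Multiplying the equation by $\chi^2\bar\psi$, integrating, and taking real parts, we find
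\[
Q_0[\chi\rho]+4\alpha^2\beta^2\int_0^L\chi^2\frac{P^2}{\rho^2}\,dx=\int_0^L\big((\chi')^2+\chi^2\re\lambda\big)\rho^2dx.
\]
Put $\delta=2/\beta$ and let $0<x\le L-2\delta$. Take $\chi=1$ on $[0,x+\delta]$, $\chi=0$ on $[x+2\delta,L]$, and $\chi$ affine in between. By (ii) and $\re\lambda+B/4\le2\alpha^2$,
\[
4\alpha^2\beta^2P(x)^2\int_x^{x+\delta}\rho^{-2}\le(\delta^{-2}+2\alpha^2)P(x+2\delta)\le4\alpha^2P(x+2\delta).
\]
The Cauchy-Schwarz inequality bounds the integral from below by $\delta^2/P(x+2\delta)$. Therefore
\begin{equation}\label{double}
P(x+4/\beta)\ge2P(x).
\end{equation}

Let $x_0=\alpha^{-10}$. By (iii) and $B\le2\alpha^2$, we have $\int_0^{x_0}x|q-\lambda|\,dx\le C\alpha^{-3}$. The Volterra equation for $\psi$ then gives $|\psi(x)|\ge x/2$ on $[0,x_0]$, so $P(x_0)\ge\alpha^{-30}/12$. We may assume $x_0\le L/2$. Iterating \eqref{double} yields
\[
\|\psi\|^2\ge\frac{2^{\beta L/8}}{24\,\alpha^{30}}.
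\]
By (iii) again, $\int_0^T\eps\,dt\le C\alpha^{42}\,2^{-\beta L/8}$. For $\beta\ge\beta_0$ we have $\alpha\le\beta^8$, and the lemma follows when $B_0$ is large.
\end{proof}

The third lemma exploits the boundary conditions at $x=L$ a second time.

\begin{lemm}\label{l-cont}
If $b(T)=B$, then
\begin{equation}\label{sum}
\mathcal I:=\int_0^\infty\big(\theta(k,T)-1\big)\Big(8\alpha-\frac B\alpha\Big)\beta^2\,d\beta\le0,
\end{equation}
where $k=\alpha+i\beta$ runs over $\Gamma$.
\end{lemm}

\begin{proof}
Let $\Omega=\{k:\beta>0,\ \alpha>\sqrt{B/2+\beta^2/3}\}$ and $\zeta=k^3-\frac32Bk$. Then $\im\zeta=\beta(3\alpha^2-\beta^2-\frac32B)$, and the polynomial $\zeta$ maps $\Omega$ conformally onto the upper half-plane. It maps the real part $[\sqrt{B/2},\infty)$ of $\partial\Omega$ onto $[\zeta_0,\infty)$, where $\zeta_0=-B\sqrt{B/2}$. It maps $\Gamma$ onto $(-\infty,\zeta_0)$, and on $\Gamma$
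\[
\zeta=\alpha(3B-8\alpha^2),\qquad |d\zeta|=\Big(8\alpha-\frac B\alpha\Big)\beta\,d\beta.
\]

The function $f(\zeta)=w(B-k^2,T)-k$ is holomorphic for $\im\zeta>0$. Apply Lemma \ref{asym} to the potential $q(\cdot,T)-B$, with $\kappa=k$. This potential vanishes at $x=L$ together with its first two derivatives, and $\re k\ge|k|/2$ in $\Omega$. Hence $f=O(|k|^{-7/2})=O(|\zeta|^{-7/6})$ as $|\zeta|\to\infty$. By Cauchy's theorem,
\[
\int_\RR\im f(\xi+i\eta)\,d\xi=0\qquad\text{for every }\eta>0.
\]

By \eqref{herg}, $\im f\ge-\im k$. Together with the decay of $f$, this gives
\[
\im f(\xi+i\eta)\ge-C(1+|\xi|)^{-7/6},\qquad 0<\eta\le1,
\]
where $C$ may depend on $q$ and $B$. As $\eta\to0$, the lower limit of $\im f(\xi+i\eta)$ is nonnegative for $\xi\ge\zeta_0$, because $\im k\to0$ there. For $\xi<\zeta_0$ the limit is $\beta(\theta-1)$. Fatou's lemma now gives \eqref{sum}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}]
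By (i), $b(T)\le B$. In view of Lemma \ref{l-cont}, it is enough to show that $\mathcal I>0$. The positive constants $C$, $c_1$, $c_2$ below do not depend on $B$.

\medskip
\emph{Step 1: $\theta(k,0)\ge1$ for $\beta\ge\beta_0$.} Let $\kappa=\sqrt{-\lambda}$, taken in the first quadrant. By \eqref{geom},
\[
\alpha\le\im\kappa\le|\kappa|\le2\alpha,\qquad \re\kappa=\frac{\alpha\beta}{\im\kappa}\ge\frac\beta2.
\]
Since $\alpha\le\beta^8$, Lemma \ref{asym} applies to $q(\cdot,0)$ and gives $|w(\lambda,0)-\kappa|\le C/\alpha$. From $k^2-\kappa^2=B$ we get
\[
\im(\kappa-k)=\frac{B\im(k+\kappa)}{|k+\kappa|^2}\ge\frac{B}{16\alpha}.
\]
Thus $\im w(\lambda,0)\ge\beta$ once $B\ge16C$.

\medskip
\emph{Step 2: a lower bound for $\beta\ge\beta_0$.} By \eqref{theta}, $\theta_t\ge-\eps$ a.e.\ on the set where $\theta\le1$. Step 1 and Lemma \ref{l-left} give
\begin{equation}\label{step2}
\theta(k,t)\ge1-\alpha^{-10},\qquad 0\le t\le T,\quad\beta\ge\beta_0.
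\end{equation}

\medskip
\emph{Step 3: a gain for $B\le\alpha^2\le2B$.} In this range $\frac32B\le\beta^2\le\frac92B$, so \eqref{step2} holds. Where $\theta\le65/64$, the bracket in \eqref{theta} is at least $1-\frac{15}{16}(\frac{65}{64})^2\ge\frac1{32}$. By (i) and $T\le1$, we have $d(t)\ge B(T-t)/2$. Assume $B_0^{-3/2}\le\tau$, and put $Z=\min\{\theta-1,\frac1{64}\}$. Then, a.e.\ on $(T-\alpha^{-3},T)$,
\[
Z_t\ge-96\alpha^3Z^++\frac{\alpha B}{16}(T-t)-2\eps.
\]
Where $Z<1/64$ this follows from \eqref{theta}. Where $Z=1/64$, the left side vanishes a.e.\ and the right side is negative. By \eqref{step2}, $Z\ge-\alpha^{-10}$, and so $Z^+\le Z+\alpha^{-10}$. Integrating the resulting linear inequality and using Lemma \ref{l-left}, we get
\begin{equation}\label{step3}
\theta(k,T)-1\ge Z(T)\ge\frac{e^{-96}}{32}B\alpha^{-5}-4\alpha^{-10}\ge c_1B^{-3/2}.
\end{equation}

\medskip
\emph{Step 4: the arc $0<\beta<\beta_0$.} Let $\alpha_0$ and $\lambda_0$ be the values of $\alpha$ and $\lambda$ at $\beta=\beta_0$. Then $|\re(\lambda-\lambda_0)|\le\frac23\beta_0^2$ and $|\im\lambda|\le|\im\lambda_0|=2\alpha_0\beta_0$. So for every real $\mu$,
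\[
|\mu-\lambda|\le|\mu-\lambda_0|+\frac23\beta_0^2\le\Big(1+\frac{\beta_0}{3\alpha_0}\Big)|\mu-\lambda_0|.
\]
Moreover $\alpha\ge\alpha_0-\beta_0$. Using \eqref{pars}, and \eqref{step2} at $\beta=\beta_0$, we obtain
\begin{equation}\label{step4}
\theta(k,T)\ge1-C\beta_0B^{-1/2},\qquad0<\beta<\beta_0.
\end{equation}

\medskip
\emph{Step 5: conclusion.} On $\Gamma$ we have $6\alpha\le8\alpha-B/\alpha\le8\alpha$. By \eqref{step3}, the range of Step 3 contributes at least $c_2B^{1/2}$ to $\mathcal I$. By \eqref{step4}, the arc $\beta<\beta_0$ contributes at least $-C\beta_0^4=-CB^{1/4}$. By \eqref{step2}, the rest contributes at least $-8\int_0^\infty\alpha^{-9}\beta^2d\beta\ge-C$. Hence
\[
\mathcal I\ge c_2B^{1/2}-CB^{1/4}-C,
\]
which is positive for $B\ge B_0$.
\end{proof}

\section{Global solutions}\label{sec-glob}

We first convert Proposition \ref{main} into a continuation principle.

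\begin{prop}\label{cont}
Let $y$ be a maximal solution of \eqref{kdv} or \eqref{half}. Suppose that $\nu_c(t)\ge-K$ on $[0,T^*)$ for some constants $c,K\ge0$. Then $T^*=\infty$. For \eqref{half}, $\sup_{[0,T]}\|y\|$ is bounded in terms of $L,T,c,K$ and a bound for $\|y_0\|$.
\end{prop}

\begin{proof}
We work on a bounded time interval, so that $C_1$ in \eqref{Ngrowth} is fixed. By \eqref{nu},
\begin{equation}\label{lin}
\nu_0(t)\ge-C_2N(t),\qquad C_2=1+K+2c.
\end{equation}
Choose $\delta\in(0,1]$ with $C_1C_2^3\delta\le1/128$.

Let $0<t_0<t_0+\tau<T^*$ with $\tau\le\delta$. By Lemma \ref{reg} or Proposition \ref{local}, the restriction of $q$ to $(0,L)$ is a regular solution on compact subintervals of $(0,T^*)$. Let $A$ bound $\|q(t)\|_{H^3(0,L)}$ on $[t_0,t_0+\tau]$. Choose $B_1\ge\max\{1,B_0(L,A,\tau)\}$ so large that $b<B_1$ on $[t_0,t_0+\tau]$ and $C_1C_2^3N(t_0)^3\le B_1^3/128$. We claim that, if $B_1$ is large enough,
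\begin{equation}\label{claim}
b(t)<B_1e^{t-t_0}\qquad\text{for }t\in[t_0,t_0+\delta]\cap[0,T^*).
\end{equation}

Otherwise let $t_1$ be the first time of equality, and put $B=b(t_1)\ge B_1$. Then $\tau\le t_1-t_0\le\delta$. We check the hypotheses of Proposition \ref{main} on $[t_0,t_1]$.

Hypothesis (i) holds by the choice of $t_1$. By \eqref{Ngrowth}, $C_2N\le B/4$ on $[t_0,t_1]$, so \eqref{lin} gives (ii). In the half-line case we use here that restriction to $(0,L)$ can only increase $\nu_0$, since test functions may be extended by zero. The first bound in (iii) follows from $N\le B$. The second is immediate for \eqref{kdv}. For \eqref{half}, the input at $x=0$ is the trace of the solution itself, and \eqref{kato} gives
\[
\int_{t_0}^{t_1}|q(0,t)|\,dt\le CB^{9/2}\le B^6.
\]
Proposition \ref{main} now yields $b(t_1)<B$. This contradiction proves \eqref{claim}.

By \eqref{claim} and \eqref{Ngrowth}, $N$ is bounded on $[t_0,t_0+\delta]\cap[0,T^*)$. If $T^*$ were finite, we could take $t_0>T^*-\delta$ and continue the solution beyond $T^*$. Thus $T^*=\infty$.

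For the last assertion, suppose $\|y\|\le r$ on $[0,s]$. Take $T_0=T_0(r)\le\delta$ from Proposition \ref{local}, and set $t_0=s+T_0/2$ and $\tau=T_0/2$. Then $A$, $N(t_0)$ and $B_1$ are bounded in terms of $r,L,c,K$. Hence so is $\|y\|$ on $[0,s+\delta]$. Since $\delta$ does not depend on $r$, finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-crit}]
The eigenvalue in question is $\nu_0+1/6$, so the first assertion is Proposition \ref{cont} with $c=0$. For $u\in\V$ with $\|u\|=1$,
\[
Q_0[u]\ge\|u'\|^2-\frac16-\frac13\|y^+\|_{L^1}\|u'\|\ge-\frac16-\frac1{36}\|y^+\|_{L^1}^2.
\]
This gives the second assertion.
\end{proof}

It remains to bound some $\nu_c$ from below. The next lemma shows that the free end never pushes $\nu_c$ downwards through the value $-c^2/3$.

\begin{lemm}\label{barrier}
Suppose either that $y$ solves \eqref{half} and $c\ge2$, or that $y$ solves \eqref{kdv}, $c\ge0$ and $h\le-1-4c^2$. If $\nu_c(0)\ge-c^2/3$, then $\nu_c(t)\ge-c^2/3$ on $[0,T^*)$.
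\end{lemm}

\begin{proof}
Write $\nu=\nu_c$ and $g=3\nu+c^2$. The function $g$ is right-continuous. Suppose that $g(T)<0$ for some $T<T^*$.

Let $t\in(0,T]$ be any time with $g(t)<0$. Then $\nu(t)$ is an eigenvalue, with a real normalized eigenfunction $\phi$ satisfying $\phi'(L)=-c\phi(L)$. On the half-line this holds because the essential spectrum is $[-1/6,\infty)$ and $\nu(t)<-4/3$. As the distance from $\nu(t)$ to the essential spectrum exceeds $1$, the standard exponential decay of eigenfunctions gives $|\phi|+|\phi'|\le Ce^x$ in that case.

By the variational principle, as $s\uparrow t$,
\begin{equation}\label{dini}
\nu(s)\le\nu(t)+\int\big(q(s)-q(t)\big)\phi^2dx=\nu(t)-(t-s)\big(D+o(1)\big),
\end{equation}
where $D=\int(6qq_x-q_{xxx})(t)\,\phi^2dx$. On the half-line we have used that $e^{x/2}q_t$ is weakly continuous in $L^2$ for $t>0$, by \eqref{class} and the equation. Identity \eqref{lax} gives
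\begin{equation}\label{D}
D=(2b+4\nu)(b-\nu-c^2)\,\phi(L)^2+\big(2q(0,t)+4\nu\big)\phi'(0)^2.
\end{equation}
On the half-line the last term is absent, since $q$, $q_x$ and $q_{xx}$ are $O(e^{-x/2})$ as $x\to-\infty$.

With $X=b+2\nu$, the first coefficient in \eqref{D} equals $2X(X-g)\ge-g^2/2$. On the interval, the hypothesis on $h$ gives $2q(0,t)+4\nu\ge\frac43g$. The quantities $g$, $\phi(L)$ and $\phi'(0)$ are bounded uniformly over the times under consideration. Indeed, $N$ is bounded on $[0,T]$, $\|\phi'\|\le N$, and $\phi''=(q-\nu)\phi$. Hence $3D\ge Mg(t)$ for some $M>0$ independent of $t$.

Set $G(t)=e^{-(M+1)t}g(t)$. By \eqref{dini}, if $0<t\le T$ and $G(t)<0$, then $G(s)<G(t)$ for all $s<t$ close to $t$. The set $\{t\in[0,T]:G(t)\le G(T)\}$ contains its infimum, by right-continuity, and this infimum cannot be positive. Thus $g(0)<0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{th-half} and \ref{th-input}]
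Take $c=2N(0)\ge2$. By \eqref{nu}, $\nu_c(0)\ge-N(0)^2/2\ge-c^2/3$. Condition (a) of Theorem \ref{th-input} is exactly $h\le-1-4c^2$. In case (b) take $c=0$ instead; then $q(\cdot,0)\ge0$ and $\nu_0(0)\ge0$. In each case Lemma \ref{barrier} and Proposition \ref{cont} give $T^*=\infty$. For \eqref{half} they also give the bound for $\|y(t)\|$, where $c=2(1+r^2)^{1/3}$ may be used for all $\|y_0\|\le r$. Uniqueness and the Lipschitz estimate then follow from Proposition \ref{local}.
\end{proof}

Lemma \ref{barrier} does not cover $h=0$. In that case we combine \eqref{ric} with a test function argument of the kind used by Pohozaev \cite{Poh}.

\begin{proof}[\bf Proof of Theorem \ref{th-hom}]
For $u\in\V$ we have $u(x)^2\le x\|u'\|^2$. Since $L\le1$,
\begin{equation}\label{barg}
\int_0^L\Big(\frac y6+\frac14\Big)u^2dx\le\Big(\frac16\int_0^Lxy^+dx+\frac18\Big)\|u'\|^2.
\end{equation}
So $\int_0^Lxy_0^+dx\le5$ implies \eqref{nosol}.

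Fix $\lambda=1/12$, so that $q-\lambda=-y/6-1/4$, and write $w(t)=w(\lambda,t)$. Condition \eqref{nosol} means $\nu_0(0)\ge\lambda$. By Sturm's oscillation theory, at $t=0$ we have $\psi>0$ on $(0,L]$ and $w\ge0$. We shall prove that
\begin{equation}\label{goal}
\psi>0\ \text{ on }(0,L]\quad\text{and}\quad w>-\tfrac12,\qquad 0\le t<T^*.
\end{equation}
Granting this, the identity
\[
Q_{1/2}[u]-\lambda\|u\|^2=\int_0^L\psi^2\big|(u/\psi)'\big|^2dx+\big(w+\tfrac12\big)|u(L)|^2
\]
shows that $\nu_{1/2}\ge\lambda$, and Proposition \ref{cont} gives $T^*=\infty$.

Suppose that \eqref{goal} first fails at $t_1<T^*$. At that time $\psi\ge0$ and $\psi'(L)+\frac12\psi(L)\ge0$. Since the zeros of $\psi$ are simple, $\psi$ is still positive on $(0,L]$, and so $w(t_1)=-\frac12$. Let $t_0\ge0$ be the last zero of $w$ before $t_1$. Then $-\frac12\le w\le0$ on $[t_0,t_1]$.

Put $z=y(L,t)$. Our choice of $\lambda$ makes $\mathcal E=0$ in \eqref{ric}. Hence, on $(t_0,t_1)$,
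\[
w'=\frac{z^2}{18}+\frac z3\Big(\frac14+w^2\Big)\ge\frac{z^2}{18}-\frac{|z|}{6}\ge\max\Big\{-\frac18,\ \frac{z^2}{36}-\frac14\Big\}.
\]
It follows that $t_1-t_0\ge4$ and that, on $S=(t_0,t_0+4)$,
\begin{equation}\label{z}
\int_Sz^2dt\le36,\qquad\int_S|z|\,dt\le12.
\end{equation}

For $t\in S$, the inequality $w\le0$ gives $\|\psi'\|^2\le\int(y/6+1/4)\psi^2dx$. By \eqref{barg}, $\int x|y|\,dx\ge21/4$. Let $J=\int_0^Lxy^2dx$. As $J\ge2(\int x|y|\,dx)^2$, we get
\[
J\ge55,\qquad 2\int_0^Lx|y|\,dx\le\frac J5\qquad\text{on }S.
\]
The moment $m=\int_0^Lx^2y\,dx$ satisfies $|m|\le\frac12J^{1/2}$ and, by \eqref{kdv},
\[
m'=J+2\int_0^Lxy\,dx-L^2\Big(z+\frac{z^2}2\Big)-2z\ge\frac45J-3|z|-\frac{z^2}2.
\]
Multiply by $\chi^2$, where $\chi(t)=\sin(\pi(t-t_0)/4)$, and integrate over $S$. With $X=\int_S\chi^2J\,dt$, the bounds \eqref{z} give
\[
\frac45X\le54+\frac{\pi}{\sqrt8}\,X^{1/2}.
\]
But $X\ge55\int_S\chi^2dt=110$, so the last term is at most $X/8$. Then $X\le80$, a contradiction. This proves \eqref{goal}.
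\end{proof}

\section{Concluding remarks}\label{sec-conc}

The results may be summarized as follows.
\begin{description}
\item[(i)] A free end alone never causes blow-up: the system \eqref{half} has a unique global solution for every initial state in $L^2$.
\item[(ii)] The system \eqref{kdv} has global solutions for initial states of arbitrary size, under the one-sided conditions of Theorems \ref{th-hom} and \ref{th-input}.
\item[(iii)] Energy enters through the free end only when $y(L,t)$ is negative. Nevertheless, blow-up in \eqref{kdv} would require the \emph{positive} part of $y$ to be unbounded in $L^1$.
\end{description}

The restrictions on a bounded interval come from the last term in \eqref{D}. When $h=0$ it equals $(4\nu-\frac13)\phi'(0)^2$, so the left end lowers every eigenvalue that is already below $1/12$. We have no bound for the cumulative effect of this term.

\begin{open}
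Is every solution of \eqref{kdv} with $h=0$ global? By Proposition \ref{cont}, it suffices to bound one of the eigenvalues $\nu_c$ from below on bounded time intervals.
\end{open}

The bounds obtained here may grow rapidly with time, which leaves a second question.

\begin{open}
Do the solutions given by Theorem \ref{th-hom} remain bounded in $L^2(0,L)$, and do they tend to zero as $t\to\infty$?
\end{open}

\section{Appendices}\label{sec-app}

\subsection{Proofs of Lemma \ref{reg} and Proposition \ref{local}}

\begin{proof}[\bf Proof of Lemma \ref{reg}]
A solution given by Theorem A with index $s\le2$ lies in $L^2(0,T;H^{s+1})$ and satisfies the boundary conditions. So for a.e.\ $t$, $y(t)$ is an admissible initial state for the index $s+1$. Applying this three times, together with uniqueness, we find arbitrarily small $t_0>0$ such that $y$ is an $H^3$ solution on some interval starting at $t_0$.

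Let $t_0<T<T^*$. The Lipschitz estimate for $s=0$, applied finitely many times, gives for small $\eta>0$ and $t_0\le t\le T$
\[
\|y(t+\eta)-y(t)\|\le C\big(\|y(t_0+\eta)-y(t_0)\|+\|h(\cdot+\eta)-h\|_{H^{1/3}(0,T+1)}\big)\le C'\eta.
\]
Thus $\|y_t\|\le C'$ as long as the $H^3$ solution exists in $[t_0,T]$. The equation and interpolation then bound $\|y(t)\|_{H^3}$. By Theorem A, the $H^3$ solution extends up to $T$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{local}]
We work on $(-R,L)$ with $1\le R\le\infty$. All constants are independent of $R$.

\medskip
\emph{Weighted estimates.} Let $v$ solve $v_t+v_{xxx}+((1+a)v)_x=0$ with $v_x=v_{xx}=0$ at $x=L$, and with $v(-R,t)=0$ if $R<\infty$. Assume that $v$ and $a$ belong to $L^\infty(0,T;L^2)$ and have the regularity \eqref{class}. Multiplication by $2e^xv$ gives
\[
\frac{d}{dt}\int e^xv^2+3\int e^xv_x^2\le\int e^xv^2+2\int e^x(1+a)v(v+v_x)-\big(3+2a(L,t)\big)e^Lv(L,t)^2.
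\]
Put $V=e^{x/2}v$. Using $\|V\|_{L^\infty}^2\le2\|V\|\|V_x\|$ and Young's inequality, we obtain
\begin{equation}\label{w1}
\frac{d}{dt}\|V\|^2+\|V\|_{H^1}^2\le C(1+\|a\|^4)\|V\|^2+C|a(L,t)|\,V(L,t)^2.
\end{equation}

Let $y$ be a solution of the KdV equation with these boundary conditions, and put $U=e^{x/2}y$. Take $v=y$ and $a=y/2$ in \eqref{w1}. Since $|y(L,t)|^3\le C\|U\|^{3/2}\|U_x\|^{3/2}$,
\begin{equation}\label{w2}
\frac{d}{dt}\|U\|^2+\frac12\|U\|_{H^1}^2+|y(L,t)|^3\le CN^9.
\end{equation}
This proves \eqref{kato}. It also bounds $y(L,\cdot)$ in $L^4(0,T)$ in terms of $T$ and $\sup N$.

For the difference $v=y-\tilde y$ of two solutions, take $a=(y+\tilde y)/2$. Then
\begin{equation}\label{w3}
\frac{d}{dt}\|V\|^2+\frac12\|V\|_{H^1}^2\le\omega(t)\|V\|^2,\qquad \omega=C\big(1+\|a\|^4+a(L,t)^2\big)\in L^1(0,T).
\end{equation}
Gronwall's lemma gives uniqueness and the Lipschitz estimate.

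\medskip
\emph{Approximate solutions.} For $R<\infty$, let $y_R$ be the solution on $(-R,L)$ with zero input and with the restriction of $y_0$ as initial state. It is provided by Theorem A and Lemma \ref{reg}. Put $U_R=e^{x/2}y_R$. Adding \eqref{energy} and \eqref{w2}, we find $T_0=T_0(r)$ such that $y_R$ exists on $[0,2T_0]$. On this interval $y_R$ is bounded in $L^\infty_tL^2_x$ and $U_R$ is bounded in $L^2_tH^1_x$, uniformly in $R$. By the equation, $\partial_tU_R$ is bounded in $L^\infty_tH^{-3}_x$.

Apply \eqref{w3} to $V=(U_R(t+\eta)-U_R(t))/\eta$, with $0<\eta<T_0$. This function is bounded in $H^{-3}$. The interpolation inequality
\[
\|V\|\le C\|V\|_{H^1}^{3/4}\|V\|_{H^{-3}}^{1/4}
\]
holds uniformly on intervals of length at least $1$, as one sees by extending $V$ to $\RR$ by higher order reflection. Hence $Y=\|V\|^2$ satisfies $Y'+C^{-1}Y^{4/3}\le\omega Y$, and so $Y\le Ct^{-3}$. Letting $\eta\to0$ gives $\|\partial_tU_R(t)\|\le Ct^{-3/2}$ on $(0,T_0]$. The equation also gives
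\[
\|U_R\|_{H^3}\le C\big(\|\partial_tU_R\|+(1+\|y_R\|)\|U_R\|_{H^2}\big).
\]
By interpolation, $U_R$ is bounded in $L^\infty(\tau,T_0;H^3)$ for every $\tau>0$.

\medskip
\emph{Passage to the limit.} Along a sequence $R\to\infty$, $y_R$ converges in $C([\tau,T_0];C^2([-n,L]))$ for all $\tau>0$ and all $n$. The limit $y$ satisfies the equation, the boundary conditions and the same bounds. The $y_R$ are equicontinuous on $[0,T_0]$ with values in $H^{-3}_{loc}$. Hence $y$ is weakly continuous in $L^2$, and $y(0)=y_0$.

The traces $y_R(L,\cdot)$ converge pointwise and are bounded in $L^4(0,T_0)$, so they converge in $L^3(0,T_0)$. Passing to the limit in \eqref{energy} gives \eqref{ineq} for $s=0$ and $t\le T_0$. Combined with weak continuity, this shows that $y(t)\to y_0$ in $L^2$ as $t\downarrow0$. Thus $y$ satisfies \eqref{class}. Finally, the construction can be restarted at any time $s<T^*$. By uniqueness, \eqref{ineq} and right-continuity hold for every such $s$.
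\end{proof}

\subsection{Proof of Lemma \ref{asym}}

Put
\[
v=\kappa+\frac{q}{2\kappa}-\frac{q'}{4\kappa^2}+\frac{q''-q^2}{8\kappa^3},\qquad r=v'+v^2-\kappa^2-q,\qquad E(x)=\exp\int_0^xv.
\]
The terms of order $\kappa^0$, $\kappa^{-1}$ and $\kappa^{-2}$ in $r$ cancel, so $\|r\|\le C|\kappa|^{-3}$. Also, $|E(x)|$ is comparable to $e^{x\re\kappa}$. The Volterra equation for $\psi$ gives
\[
\psi(x)=\frac{\sinh\kappa x}{\kappa}+O\Big(\frac{e^{x\re\kappa}}{|\kappa|^2}\Big).
\]
In the stated range of $\kappa$ we therefore have $|\psi(x)|\le Ce^{x\re\kappa}/|\kappa|$ and $|\psi(L)|\ge e^{L\re\kappa}/(4|\kappa|)$. Integrating the identity $\big(E(\psi'-v\psi)\big)'=-rE\psi$ yields
\[
w(-\kappa^2)-v(L)=\frac{1-\int_0^LrE\psi\,dx}{E(L)\psi(L)}.
\]
By the Cauchy-Schwarz inequality, the modulus of the right side is at most
\[
C|\kappa|e^{-2L\re\kappa}+C\|r\|(\re\kappa)^{-1/2}.
\]
Since $\re\kappa\ge|\kappa|^{1/10}$, the lemma follows. \hfill$\blacksquare$

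\end{document}
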